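# Unbounded mismatch of relaxation times in randomly positioned dipolar spin ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar spins at random positions relax much more slowly in the longitudinal channel than in the transversal one. Cluster dynamic mean-field simulations by Gräßer, Rezai, Sushkov, and Uhrig gave ratios of up to two orders of magnitude. We prove that the ratio is unbounded in the exact many-body dynamics at infinite temperature. For Poisson-distributed dipoles on a surface, it exceeds $x$ with probability at least $c\,x^{-1/3}$, uniformly in the system size. The ensemble-averaged longitudinal autocorrelation, smoothed over a time $T$, is at least $c\,T^{-2/3}$. Arbitrarily weak static random fields raise this bound to order $T^{-1/3}$. Hence the averaged decay cannot be exponential, stretched exponential, or diffusive. The main tool is a nonperturbative golden-rule bound that requires no assumption on the dynamics of the environment. The results extend to any dimension $d$ and to couplings $r^{-\alpha}$ with $\alpha>d/2$.

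## I. Introduction

Electronic spins on a diamond surface form a two-dimensional dipolar ensemble in which single spins can be monitored [1,2]. Their longitudinal autocorrelation outlives the transversal one by more than an order of magnitude, although the couplings in the two channels differ only by a factor of two. Gräßer *et al.* [1] traced this to positional disorder. Their cluster dynamic mean-field theory (CspinDMFT) treats up to seven spins exactly and replaces the others by Gaussian noise. It gives a ratio below 4 on the triangular lattice and up to two orders of magnitude for random positions, with longitudinal tails fitted by exponentials.

Other work also attributes slow relaxation to strongly coupled pairs and clusters. It uses dimer mean-field theory [3], pair models [4], or models with dephasing or incoherent hopping [5,6]. Closest to our mechanism is the renormalization scheme of Zhao, Garratt, and Moore [7] for XY couplings. There, aligned spins form "superspins" which flip only collectively, and data for small two-dimensional systems suggest subdiffusive relaxation. On the other hand, hydrodynamics predicts a late decay $t^{-d/2}$, and experiments are analyzed in these terms [8,9]. All these approaches involve approximations or small systems. We know of no proof that fixes how slowly such an ensemble must relax.

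Our first objective is a lifetime bound for a tight cluster in an arbitrary interacting environment. Standard estimates give the inverse of the amplitude for flipping the cluster. We show that an average over one local field upgrades this to the inverse *square* of the amplitude. Our second objective is to deduce the consequences for the exact dynamics of the random ensemble.

We consider spins $S=1/2$ with

$$
H=\sum_{i<j}J_{ij}B_{ij}+\sum_i h_iS_i^z,\qquad
B_{ij}=S_i^xS_j^x+S_i^yS_j^y+\Delta S_i^zS_j^z,\qquad
J_{ij}=\frac{u(\hat r_{ij})}{r_{ij}^{\alpha}} . \tag{1}
$$

Here $\alpha>d/2$, and $u$ is even and continuous with $\max|u|=1$. The doubly-rotating-frame Hamiltonian of Ref. [1] is the case $d=2$, $\alpha=3$, $\Delta=-2$, $u=-\cos2\varphi$, $h_i=0$, with the drive axis renamed $z$.

The ensemble is defined as follows.

1. The central spin 1 sits at the origin. The other positions form a Poisson process of unit intensity in the ball of radius $\ell\ge2$, conditioned on all distances being at least $a$. The choice $a=0$ gives completely random positions.
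2. The fields are $h_i=w\xi_i$ with $0\le w\le1$. The $\xi_i$ are identically distributed with finite variance, and independent of each other and of the positions. Their density is at least $p_0>0$ on some interval $[\xi_0-2\nu,\xi_0+2\nu]$ with $0<\nu\le1$. The choice $w=0$ gives the field-free model.

Positive constants $c,C,\dots$ may depend on $d,\alpha,\Delta,u$ and the law of $\xi_i$. They never depend on $\ell$, $a$, or $w$.

Let $\langle X\rangle$ be the normalized trace. The autocorrelations and their running means are

$$
g_\parallel(t)=4\langle S_1^z(t)S_1^z\rangle,\qquad
g_\perp(t)=4\langle S_1^x(t)S_1^x\rangle,\qquad
G_\mu(T)=\frac1T\int_0^\infty e^{-t/T}g_\mu(t)\,dt . \tag{2}
$$

Each $G_\mu$ is nonnegative and nonincreasing, see Eq. (4). We define both decay times by the same rule,

$$
T_\mu=\sup\{T:\ G_\mu(T)\ge 1/3\},\qquad R=T_\parallel/T_\perp , \tag{3}
$$

with $R=0$ if $T_\perp=\infty$. For $g=e^{-t/T_0}$ the rule gives $2T_0$. Up to such factors, $T_\parallel$ and $T_\perp$ play the roles of $T_{1\rho}$ and $T_2$.

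In Sec. II we construct almost conserved operators of a tight cluster. In Sec. III we derive the golden-rule bound. Section IV applies both to the ensemble and contains the main theorem, and Sec. V concludes. Two technical proofs are given in the appendices.

## II. Relaxation of a dressed spin cluster

We use the scalar product $(X|Y)=\langle X^\dagger Y\rangle$ and its norm $\|X\|_2$. The operator norm is $\|X\|$, and $\|XYZ\|_2\le\|X\|\,\|Y\|_2\,\|Z\|$. The Liouvillian $L=[H,\cdot]$ is self-adjoint for this scalar product. Since $g_\mu$ is even in $t$,

$$
G_\mu(T)=(\sigma_\mu|K\sigma_\mu),\qquad K=(1+T^2L^2)^{-1},\qquad 0\le K\le1, \tag{4}
$$

where $\sigma_\parallel=2S_1^z$ and $\sigma_\perp=2S_1^x$.

Let $\Gamma$ be a cluster of $n=2$ or $3$ spins containing spin 1, and write

$$
H_\Gamma=\sum_{i<j\in\Gamma}J_{ij}B_{ij},\qquad M=\sum_{i\in\Gamma}S_i^z,\qquad h_\Gamma=\sum_{i\in\Gamma}|h_i| .
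$$

Let $P_\pm$ project on the two fully polarized states of $\Gamma$. Let $\Omega$ be the distance between their energy and the spectrum of $H_\Gamma$ in the sector with one spin reversed. We assume $\Omega>0$. For a dimer with coupling $J$, the polarized states have energy $J\Delta/4$ and the other two have $J(\pm\frac12-\frac\Delta4)$. Thus

$$
\Omega=\tfrac12\,|J|\,\big||\Delta|-1\big| . \tag{5}
$$

The weight that has left a polarized state at time $t$ is

$$
e_\pm(t)=\langle P_\pm\rangle-\|P_\pm e^{-iHt}P_\pm\|_2^2=\tfrac12\|P_\pm(t)-P_\pm\|_2^2 . \tag{6}
$$

Let $E(T)$ be the running mean of $e_++e_-$, so that $E=\sum_\pm(P_\pm|(1-K)P_\pm)$.

A small $E$ forces a large $G_\parallel$, by an argument of Mazur type [10]. Put $m=P_+-P_-$ and $q=2^{1-n}$. Then $(m|m)=(\sigma_\parallel|m)=q$ and $\|(1-K)m\|_2^2\le(m|(1-K)m)\le2E$. For $\sqrt{2E}\le q$, the Cauchy–Schwarz inequality gives

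$$
G_\parallel\ge\frac{|(\sigma_\parallel|Km)|^2}{(m|Km)}\ge\frac{(q-\sqrt{2E})^2}{q} .
$$

In particular,

$$
E(T)\le\frac1{250}\quad\Longrightarrow\quad
G_\parallel(T)\ge\begin{cases}1/3,&n=2,\\ 1/10,&n=3.\end{cases} \tag{7}
$$

To bound $E$, we dress $P_\pm$ by one Schrieffer–Wolff step [11]. The environment contains tight pairs of its own, whose internal couplings cannot be treated as small. We therefore partition it into *cells* of one or two spins and treat each cell exactly. A cell is *resonant* if it is a pair $\{k,l\}$ and the spectral width of $J_{kl}B_{kl}$ exceeds $\Omega/2$. For a cell $\gamma$ define

$$
b_\gamma=\sum_{i\in\Gamma,\,k\in\gamma}|J_{ik}|,\qquad
Z_\gamma=\sum_{k\in\gamma}\Big(h_k^2+\sum_{l\notin\gamma\cup\Gamma}J_{kl}^2\Big).
$$

The environment enters only through three numbers,

$$
\Sigma_0=\sum_\gamma b_\gamma^2,\qquad
\Sigma_1=\sum_\gamma b_\gamma^2Z_\gamma,\qquad
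\Sigma_{\rm r}=\sum_{\gamma\ \text{resonant}}b_\gamma^2 . \tag{8}
$$

**Lemma 1.** *For any such partition there are operators $D_\pm$ with $\|D_\pm\|_2\le\delta$ and $\|[H,P_\pm+D_\pm]\|_2\le\lambda$, where*

$$
\delta=\frac{C\sqrt{\Sigma_0}}{\Omega},\qquad
\lambda=C\left(\frac{\Sigma_0+h_\Gamma\sqrt{\Sigma_0}+\sqrt{\Sigma_1}}{\Omega}+\sqrt{\Sigma_{\rm r}}\right). \tag{9}
$$

*For a dimer, moreover, for all $T>0$,*

$$
\sqrt{G_\perp(T)}\le\frac C\Omega\left(\frac1T+h_\Gamma+\sqrt{\Sigma_0}\right). \tag{10}
$$

*The constant $C$ depends only on $\Delta$.*

The proof is in Appendix A. As usual for almost conserved operators [12], the lemma implies $\|P_\pm(t)-P_\pm\|_2\le2\delta+\lambda t$. Hence $e_\pm(t)\le4\delta^2+\lambda^2t^2$ and

$$
E(T)\le8\delta^2+4\lambda^2T^2 . \tag{11}
$$

A dimer with $J\gg1$ in a typical environment thus loses its transversal signal within a time $1/J$, while it keeps a longitudinal signal for a time of order $J$ at least.

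Equation (11) lets the flip amplitudes add coherently at all times. The golden rule suggests the much longer lifetime $\lambda^{-2}$, but its usual justification needs decaying correlations of the environment. These are unknown here, so a different argument is required.

## III. Golden-rule lifetime from a field average

We adapt Lloyd's observation that a Cauchy-distributed energy acts on average like an imaginary one [13]. A Lorentzian average of decay rates has also been related to a complex detuning in a random-matrix setting [14]. In our case the imaginary field damps every state of the cluster except one polarized state. The damped evolution can be controlled at all times, and convexity transfers the estimate to the unitary one.

**Lemma 2.** *Let $H$ and $N$ be Hermitian matrices. Let the spectrum of $N$ lie in $\{0\}\cup[1,3]$, and let $P$ project on its kernel. Suppose that $\|D\|_2\le\delta$ and $\|[H,P+D]\|_2\le\lambda$ for some $D$. Put*

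$$
e_x(t)=\langle P\rangle-\|Pe^{-it(H-xN)}P\|_2^2 .
$$

*Then for all $y>0$ and $t\ge0$,*

$$
\int_{-\infty}^\infty e_x(t)\,\frac{y\,dx}{\pi(x^2+y^2)}\le(1+6yt)\left(\frac\lambda y+5\delta\right)^2 . \tag{12}
$$

The right-hand side is linear in $t$ and independent of the dimension of the Hilbert space.

*Proof.* The matrix $e^{-it(H-zN)}$ is entire in $z$ and is a contraction for $\operatorname{Im}z\ge0$. By the Poisson integral formula, its average over real $z=x$ with the weight in (12) equals

$$
V(t)=e^{-itH-tyN}.
$$

The map $X\mapsto\|PXP\|_2^2$ is convex. Therefore, with $Q=1-P$, the left-hand side of (12) is at most

$$
\langle P\rangle-\|PVP\|_2^2=\big(\langle P\rangle-\|VP\|_2^2\big)+\|QVP\|_2^2 . \tag{13}
$$

To bound $QVP$, consider $\Phi(t)=(Q-D)V(t)P$. Using $[N,Q]=0$ and $P\Phi=-PDVP$, we obtain

$$
\dot\Phi=\big(-iH-y(N+P)\big)\Phi-\big(i[H,P+D]+y[N,D]+yPD\big)VP . \tag{14}
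$$

Since $N+P\ge1$, the homogeneous propagator has norm at most $e^{-yt}$. Also $\|[N,D]\|_2=\|[N-\frac32,D]\|_2\le3\delta$ and $\|V\|\le1$. The source term in (14) thus has 2-norm at most $\lambda+4y\delta$. With $\|\Phi(0)\|_2\le\delta$, Duhamel's formula gives $\|\Phi(t)\|_2\le\lambda/y+4\delta$. Consequently,

$$
\|QV(t)P\|_2\le\eta:=\lambda/y+5\delta\qquad\text{for all }t\ge0 .
$$

Finally, $N\le3Q$ implies

$$
-\frac{d}{dt}\|VP\|_2^2=2y\,\langle PV^\dagger NVP\rangle\le6y\eta^2 .
$$

The two terms in (13) are thus at most $6yt\eta^2$ and $\eta^2$. ∎

We apply the lemma to a uniform shift $xM$ of the fields in the cluster. For $P_+$ take $N=1-M$. For $P_-$ take $N=1+M$ and reverse the sign of $x$. Additive constants in the Hamiltonian drop out. On $[-y,y]$ the uniform density is at most $\pi$ times the Cauchy density, and $e_x\ge0$. If $E_x$ denotes $E$ for the Hamiltonian $H+xM$, it follows that

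$$
\frac1{2y}\int_{-y}^{y}E_x(T)\,dx\le2\pi(1+6yT)\left(\frac\lambda y+5\delta\right)^2 . \tag{15}
$$

## IV. Ensemble of randomly positioned spins

It remains to show that tight clusters with a suitable environment are frequent enough. We prove the following in Appendix B.

**Lemma 3.** *Let $0<\varepsilon\le1$ and $a\le\varepsilon/2$. Let $A_2,\dots,A_n$ be disjoint subsets of the ball $|\vec r|\le\varepsilon$. Suppose that every choice $\vec r_i\in A_i$, together with the central spin, respects the minimum distance and has $\Omega\ge c_0\varepsilon^{-\alpha}$. Then, with probability at least $c\prod_i|A_i|$, each $A_i$ contains exactly one spin and the remaining spins admit a partition with*

$$
\Sigma_0\le C,\qquad\Sigma_1\le C,\qquad\Sigma_{\rm r}\le C\varepsilon^{2\alpha}. \tag{16}
$$

*This event is independent of the fields in the cluster. The constants may depend on $c_0$, but not on $\varepsilon$.*

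We can now state the main result.

**Theorem.** *Let $|\Delta|\ne1$. There are $c,C,\varepsilon_0>0$ such that the following holds for all $0<\varepsilon\le\varepsilon_0$, $0\le a\le\varepsilon/2$, $0\le w\le1$, and $\ell\ge2$. With probability at least $c\,\varepsilon^d$,*

$$
T_\perp\le C\varepsilon^{\alpha}\qquad\text{and}\qquad
T_\parallel\ge c\left(\varepsilon^{-\alpha}+w\,\varepsilon^{-2\alpha}\right). \tag{17}
$$

*Proof.* Take $n=2$ and

$$
A_2=\{\vec r:\ \varepsilon/2\le|\vec r|\le\varepsilon,\ |u(\hat r)|\ge1/2\}.
$$

Its volume is a positive constant times $\varepsilon^d$, and Eq. (5) gives $\Omega\ge c_0\varepsilon^{-\alpha}$. Fix the positions and the environment fields in the event of Lemma 3.

For $w>0$, put $y=\nu w\le1$ and parametrize the cluster fields by

$$
h_1=w\xi_0+x,\qquad h_i=w\xi_0+x+v_i\quad(i\in\Gamma,\ i\neq1),\qquad|x|,|v_i|\le y . \tag{18}
$$

The joint law of $(x,v_i)$ is at least $(2\nu p_0)^n$ times the uniform law on this box. On the box, $h_\Gamma\le C$. For $w=0$ the fields vanish and no restriction is needed. In both cases Eqs. (9) and (16) give

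$$
\delta,\lambda\le C_1\varepsilon^\alpha .
$$

Equation (10) gives $\sqrt{G_\perp(T)}\le C\varepsilon^\alpha(1+1/T)$. For small $\varepsilon_0$ this proves the bound on $T_\perp$.

Equation (11) gives $E(c_1\varepsilon^{-\alpha})\le1/250$ if $c_1$ and $\varepsilon_0$ are small. By (7), $T_\parallel\ge c_1\varepsilon^{-\alpha}$ on the whole box. This settles $w=0$.

For $w>0$, set $T=c_2\,y\,\varepsilon^{-2\alpha}$, with $c_2\le c_1^2$ and $504\pi C_1^2c_2\le1/500$. There are two cases.

- If $yT<1$, then $T^2=c_2(yT)\varepsilon^{-2\alpha}<c_1^2\varepsilon^{-2\alpha}$. So $T_\parallel\ge T$ is already proved.
- If $yT\ge1$, the right-hand side of (15) is at most $2\pi\cdot7yT\cdot36C_1^2\varepsilon^{2\alpha}/y^2=504\pi C_1^2c_2\le1/500$. By Markov's inequality, for each fixed $v_i$ at least half of the values of $x$ have $E_x(T)\le1/250$. For these, $T_\parallel\ge T$ by (7).

The conditions on the cluster fields cost only the constant factor $(2\nu p_0)^n/2$ in probability. The larger of the two lower bounds on $T_\parallel$ is at least half their sum. ∎

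An overbar denotes the ensemble average.

**Corollary.** *Let $|\Delta|\ne1$ and $a=0$. For all $T\ge1$ and $x\ge1$, uniformly in $\ell$ and $w$,*

$$
\overline{G_\parallel}(T)\ge c\,\max\left\{T^{-d/\alpha},\ (w/T)^{d/2\alpha}\right\}, \tag{19}
$$

$$
\operatorname{Prob}(R\ge x)\ge c\,\max\left\{x^{-d/2\alpha},\ (w/x)^{d/3\alpha}\right\}. \tag{20}
$$

*Proof.* For (19), choose $\varepsilon=c'\max\{T^{-1/\alpha},(w/T)^{1/2\alpha}\}$ with a small constant $c'$. Then $G_\parallel(T)\ge1/3$ on the event (17), and $G_\parallel\ge0$ for every other configuration. For (20), note that (17) implies $R\ge c(\varepsilon^{-2\alpha}+w\varepsilon^{-3\alpha})$, and choose $\varepsilon=c'\max\{x^{-1/2\alpha},(w/x)^{1/3\alpha}\}$. ∎

For dipolar surface spins, the lower bounds are:

| $d=2,\ \alpha=3$ | $\overline{G_\parallel}(T)$ | $\operatorname{Prob}(R\ge x)$ |
|---|---|---|
| no fields | $c\,T^{-2/3}$ | $c\,x^{-1/3}$ |
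| static fields of strength $w$ | $c\,(w/T)^{1/3}$ | $c\,(w/x)^{2/9}$ |

Because the bounds are uniform in $\ell$, they are not effects of the plateau present in any finite system. We note three consequences, writing $\bar g$ for any pointwise limit of $\overline{g_\parallel}$ along a sequence $\ell\to\infty$.

**(i) The ratio has no finite mean.** Equation (20) gives $\overline{\min(R,x)}\ge c\,x^{1-d/2\alpha}$ for all $\ell$. This diverges with $x$ because $\alpha>d/2$.

**(ii) The averaged signal has a non-integrable tail.** By dominated convergence, (19) holds for the running mean of $\bar g$. Set $\beta=d/2\alpha$ if $w>0$. Set $\beta=d/\alpha$ if $w=0$, and assume $\alpha>d$ in that case. Then

$$
\limsup_{t\to\infty}\,t^{\beta}\,\bar g(t)>0,\qquad\int_0^\infty|\bar g(t)|\,dt=\infty . \tag{21}
$$

Indeed, since $\beta<1$, the failure of either statement would make the running mean at most $o(T^{-\beta})$. This excludes exponential and stretched-exponential decay. For dipolar couplings it also excludes the diffusive law $t^{-d/2}$ in $d=1$ and $2$ for every $w$, and in $d=3$ for $w>0$.

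This differs from short-range models with bounded disorder, where rare regions are expected to be subleading to hydrodynamic tails for $d>1$ [15]. Here the rare object is a single pair, whose probability is only algebraically small. The coarse-grained magnetization may still diffuse, since the bound uses only a small fraction of the spins.

**(iii) A minimum distance leaves a parametrically large effect.** For $0<a\le\varepsilon_0/2$, take $\varepsilon=2a$ in the theorem. The integral of $|\bar g|$ is at least $T$ times the running mean of $\bar g$, so

$$
\int_0^\infty|\bar g(t)|\,dt\ge c\left(a^{d-\alpha}+w\,a^{d-2\alpha}\right). \tag{22}
$$

For surface dipoles this is $c(a^{-1}+wa^{-4})$, and ratios $R\ge c(a^{-6}+wa^{-9})$ occur with probability at least $ca^2$.

Two anisotropies were excluded. At $\Delta=1$ and $w=0$, rotational symmetry forces $g_\parallel=g_\perp$, so the theorem is false there. The value $\Delta=-1$ describes the effective spins of some color centers [9]. There the dimer gap (5) closes, but trimers can be used instead.

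**Proposition.** *For $\Delta=-1$, $a=0$, and $T\ge1$, one has $\overline{G_\parallel}(T)\ge c\,(w/T)^{d/\alpha}$.*

*Proof.* Choose a unit vector $\hat e$ with $|u(\hat e)|=1$. Let $A_2$ and $A_3$ be balls of radius $c'\varepsilon$ around $\varepsilon\hat e/3$ and $2\varepsilon\hat e/3$. For small $c'$, all three couplings have modulus between $c\varepsilon^{-\alpha}$ and $C\varepsilon^{-\alpha}$. Relative to the polarized energy, $H_\Gamma$ acts on states with one reversed spin as

$$
\frac12\begin{pmatrix}J_{12}+J_{13}&J_{12}&J_{13}\\J_{12}&J_{12}+J_{23}&J_{23}\\J_{13}&J_{23}&J_{13}+J_{23}\end{pmatrix}.
$$

The determinant is $J_{12}J_{13}J_{23}/2$ and the norm is at most $C\varepsilon^{-\alpha}$. Hence $\Omega\ge c_0\varepsilon^{-\alpha}$.

The estimates of $E$ in the proof of the theorem now apply with $n=3$. By (7) and the monotonicity of $G_\parallel$, we have $G_\parallel(T)\ge1/10$ for $T\le cw\varepsilon^{-2\alpha}$, with probability at least $c\varepsilon^{2d}$. Choose $\varepsilon=c''(w/T)^{1/2\alpha}$ with small $c''$. ∎

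For two-dimensional dipoles with static fields, the averaged decay is therefore slower than diffusive for every $\Delta\ne1$.

## V. Conclusions

We derived a golden-rule bound for almost conserved projectors and applied it to randomly positioned spins. The mismatch found by CspinDMFT in Ref. [1] holds in the exact dynamics in a stronger form. The ratio of the decay times has a power-law tail with infinite mean, and the averaged longitudinal signal of surface dipoles has no finite correlation time. The proof does not ask whether the environment thermalizes. A large ratio is therefore not by itself evidence of many-body localization.

The results have the following limits.

- **They are lower bounds.** We expect the exponent $d/2\alpha$ to be sharp up to logarithms in a thermalizing environment. In second order, a dimer flips with amplitude $(\sum_kJ_{1k}S_k^+)^2/[J(\Delta-1)]$, which suggests a rate of order $J^{-2}$. This is a heuristic argument. It also suggests the same exponent at $w=0$, where we prove only $d/\alpha$.
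- **The constants are not optimized.** We give no number for the measured sample of Ref. [1]. The simulations there fix the strongest coupling of the central spin, whereas our averages include its fluctuations.
- **The transversal bound concerns the dimers.** We do not bound the ensemble average of $g_\perp$, nor the ratio on regular lattices.
- **The fields are static.** Fluctuating nuclear fields and corrections to the rotating-wave approximation are not included.

Two open problems stand out: a matching upper bound, and a proof that the dipolar fields alone can take over the role of the random field in Lemma 2.

## Appendix A: Construction of the dressed projector

We prove Lemma 1, writing $P$ for either $P_\pm$. Split

$$
H=H_0+F_\Gamma+\sum_\gamma(F_\gamma+V_\gamma)+\sum_{\gamma<\gamma'}W_{\gamma\gamma'} .
$$

Here $H_0$ contains $H_\Gamma$ and the couplings inside the cells, and $F_\Gamma,F_\gamma$ are the field terms. The term $V_\gamma$ couples $\Gamma$ to $\gamma$, and $W_{\gamma\gamma'}=W_{\gamma'\gamma}$ couples two cells. We have

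$$
\|V_\gamma\|\le Cb_\gamma,\qquad
\|F_\gamma\|^2+\sum_{\gamma'\ne\gamma}\|W_{\gamma\gamma'}\|^2\le CZ_\gamma . \tag{A1}
$$

For a set $\mathcal C$ of cells, say that an operator has *type* $\mathcal C$ if it acts only on $\Gamma$ and the cells in $\mathcal C$, and its partial trace over each cell in $\mathcal C$ vanishes. Operators of different types are orthogonal. To see this, trace first over a cell that belongs to only one of the two sets. Both $V_\gamma$ and $[V_\gamma,P]$ have type $\{\gamma\}$.

Let $\gamma$ be nonresonant. On $\Gamma\cup\gamma$, use a product basis $|j\rangle$ built from joint eigenstates of $H_\Gamma$ and $M$ and from eigenstates of the coupling inside $\gamma$. Call the energies $\omega_j$. Since $V_\gamma$ changes $M$ by at most one, $[V_\gamma,P]$ connects the polarized state of $\Gamma$ only to states with one reversed spin. For these matrix elements, $|\omega_j-\omega_{j'}|\ge\Omega/2$. Define

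$$
\langle j|D_\gamma|j'\rangle=-\frac{\langle j|[V_\gamma,P]|j'\rangle}{\omega_j-\omega_{j'}}
$$

for them, and set all other elements to zero. The dimension is at most 32, so

$$
[H_0,D_\gamma]=-[V_\gamma,P],\qquad\|D_\gamma\|\le Cb_\gamma/\Omega . \tag{A2}
$$

For elements diagonal in the state of the cell, the denominator does not depend on that state. Hence $D_\gamma$ also has type $\{\gamma\}$.

Put $D_\gamma=0$ for resonant cells, and let $D=\sum_\gamma D_\gamma$. Orthogonality gives $\|D\|_2\le C\sqrt{\Sigma_0}/\Omega$.

Only the $V_\gamma$ fail to commute with $P$. Therefore

$$
[H,P+D]=\sum_{\gamma\ \text{res.}}[V_\gamma,P]+\sum_\gamma[V_\gamma,D_\gamma]+\sum_\gamma[F_\Gamma+F_\gamma,D_\gamma]+\sum_{\gamma\ne\gamma'}[V_{\gamma'}+W_{\gamma\gamma'},D_\gamma]. \tag{A3}
$$

We bound the 2-norms of the four sums using (A1) and (A2).

1. The terms are orthogonal, giving $C\sqrt{\Sigma_{\rm r}}$.
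2. The triangle inequality gives $C\Sigma_0/\Omega$.
3. Each term has type $\{\gamma\}$, because $\operatorname{tr}_\gamma[X,D_\gamma]=0$ if $X$ acts only on $\gamma$ or only outside $\gamma$. Orthogonality gives $C(h_\Gamma\sqrt{\Sigma_0}+\sqrt{\Sigma_1})/\Omega$.
4. The operator $V_{\gamma'}+W_{\gamma\gamma'}$ is a sum of products $XY$, where $Y$ is traceless on $\gamma'$ and $X$ acts on $\Gamma$ or on $\gamma$. Since $[XY,D_\gamma]=[X,D_\gamma]Y$, the term has type $\{\gamma,\gamma'\}$. Each type occurs at most twice, so the squared norm of the sum is at most

$$
\frac C{\Omega^2}\sum_{\gamma\ne\gamma'}b_\gamma^2\left(b_{\gamma'}^2+\|W_{\gamma\gamma'}\|^2\right)\le\frac{C(\Sigma_0^2+\Sigma_1)}{\Omega^2}.
$$

Adding the four bounds proves (9).

For a dimer, $\sigma_\perp$ connects only polarized states with states of $M=0$. Dividing its matrix elements by the energy differences gives an operator $Y$ on $\Gamma$ with $[H_\Gamma,Y]=\sigma_\perp$ and $\|Y\|\le C/\Omega$. Thus

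$$
\sigma_\perp=LY-\Big[F_\Gamma+\sum_\gamma V_\gamma,\ Y\Big].
$$

The map $K^{1/2}L$ has norm at most $1/T$. Hence

$$
\sqrt{G_\perp(T)}=\|K^{1/2}\sigma_\perp\|_2\le\frac{\|Y\|_2}{T}+2\|Y\|\,\Big\|F_\Gamma+\sum_\gamma V_\gamma\Big\|_2 .
$$

The last norm is at most $C(h_\Gamma+\sqrt{\Sigma_0})$, which proves (10). ∎

## Appendix B: Statistics of the environment

We prove Lemma 3. Let $\mathcal B$ be the ball of radius 2 around the origin. Let $\mathcal E$ be the event that $\mathcal B$ contains, besides the central spin, one spin in each $A_i$ and no others.

On $\mathcal E$, inner and outer spins are at least a distance $1>a$ apart. Let $z$ and $z_{\rm out}\ge z$ be the Poisson probabilities that the whole configuration, respectively its part outside $\mathcal B$, respects the minimum distance. Then

$$
\operatorname{Prob}(\mathcal E)=\frac{z_{\rm out}}{z}\,e^{-|\mathcal B|}\prod_i|A_i|\ge e^{-|\mathcal B|}\prod_i|A_i| . \tag{B1}
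$$

Given $\mathcal E$ and the inner positions, the outer spins form a Poisson process conditioned on the minimum distance. All averages below refer to this law and to the outer fields.

For $f\ge0$, the multivariate Mecke equation [16] expresses the mean sum of $f$ over ordered tuples of distinct outer spins as an integral of $f$. The weight is the Poisson probability that the configuration with the tuple added is admissible, divided by $z_{\rm out}$. This weight is at most one, so

$$
\overline{\sum_{k_1,\dots,k_j\ \text{distinct}}f(\vec r_{k_1},\dots,\vec r_{k_j})}\ \le\int_{(\mathbb R^d\setminus\mathcal B)^j}f . \tag{B2}
$$

Two outer spins form a cell if they are mutual nearest neighbors among the outer spins and are less than a unit distance apart. All other cells are single spins. Ties have probability zero. The partition has two properties.

- **(a)** For $k\in\gamma$, $b_\gamma\le C|\vec r_k|^{-\alpha}$. This follows from $|\vec r_k|\ge2$, since the cluster lies in the unit ball and the cell has diameter below 1.
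- **(b)** If $k$ and $l$ lie in different cells and $r_{kl}<1$, a third spin lies within $2r_{kl}$ of $k$. Indeed, $k$ and $l$ are not mutual nearest neighbors, so some spin is closer than $r_{kl}$ to one of them.

By (a), (B2), and $2\alpha>d$, the mean of $\Sigma_0$ is bounded. So is the mean of the field contribution to $\Sigma_1$.

The rest of $\Sigma_1$ is at most a constant times

$$
\Sigma'=\sum_k\ \sum_{l\ \text{in another cell}}|\vec r_k|^{-2\alpha}\,r_{kl}^{-2\alpha}.
$$

Its mean can diverge, so we use a fractional moment. Choose $s$ with $d<s<\min(2d,2\alpha)$ and put $p=s/2\alpha<1$. Subadditivity of $x^p$, property (b), and (B2) for two and three spins give

$$
\overline{(\Sigma')^p}\le C\int_{|\vec r|>2}\frac{d^dr}{|\vec r|^{s}}\left(\int_{|\vec\rho|\ge1}\frac{d^d\rho}{|\vec\rho|^{s}}+\int_{|\vec\rho|<1}\frac{d^d\rho}{|\vec\rho|^{s-d}}\right)<\infty . \tag{B3}
$$

The factor $|\vec\rho|^d$ in the last integral comes from the third spin. Without it no value of $s$ would make all integrals converge, which is why the pairs are treated exactly.

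Finally, $\Omega\ge c_0\varepsilon^{-\alpha}$ implies that a spin in a resonant cell has a partner within distance $C\varepsilon$. For $\Lambda>0$, subadditivity of $\min(1,x)$, property (a), and (B2) yield

$$
\operatorname{Prob}\left(\Sigma_{\rm r}>\Lambda\varepsilon^{2\alpha}\right)
\le C\varepsilon^d\int\min\left\{1,\frac{C}{\Lambda(\varepsilon|\vec r|)^{2\alpha}}\right\}d^dr
=C'\Lambda^{-d/2\alpha}. \tag{B4}
$$

The right-hand side does not depend on $\varepsilon$.

By Markov's inequality and (B4), all three bounds (16) hold with conditional probability at least $1/2$ once $C$ is large enough. Together with (B1), this proves the lemma. ∎

## References

[1] T. Gräßer, K. Rezai, A. O. Sushkov, and G. S. Uhrig, Phys. Rev. Research **5**, 043191 (2023), arXiv:2307.14188.

[2] K. Rezai, S. Choi, M. D. Lukin, and A. O. Sushkov, arXiv:2207.10688.

[3] L. S. Martin *et al.*, Phys. Rev. Lett. **130**, 210403 (2023).

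[4] A. Braemer, T. Franz, M. Weidemüller, and M. Gärttner, Phys. Rev. B **106**, 134212 (2022).

[5] R. Nevo, B. Min, M. Lawrence, D. Segal, and N. Bar-Gill, arXiv:2605.08918.

[6] C. M. Selco, C. Bengs, and A. Ajoy, arXiv:2607.22626.

[7] Y. J. Zhao, S. J. Garratt, and J. E. Moore, arXiv:2502.09612.

[8] C. Zu *et al.*, Nature **597**, 45 (2021).

[9] W. Lee *et al.*, arXiv:2612.02567.

[10] P. Mazur, Physica **43**, 533 (1969).

[11] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[12] H. Kim, M. C. Bañuls, J. I. Cirac, M. B. Hastings, and D. A. Huse, Phys. Rev. E **92**, 012128 (2015).

[13] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[14] *Random-matrix theory of vortex stability in a chaotic Bose-Einstein condensate*, arXiv:2612.36945.

[15] S. Gopalakrishnan, K. Agarwal, E. A. Demler, D. A. Huse, and M. Knap, Phys. Rev. B **93**, 134206 (2016).

[16] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.
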